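\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\GL{{\operatorname{GL}}}
\def\In{{\operatorname{In}}}
\def\Out{{\operatorname{Out}}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[Improper mutations and converse theorems]{Unipotent companions:\\ improper mutations and converse theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the invariance of the integral congruence class of a unipotent companion beyond proper mutations. We also decide, for every number of vertices, which of the associated invariants determine one another. This proves a conjecture of Fomin and Neville and answers three of their questions.
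\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

To a quiver with a cyclic ordering of its vertices (a \emph{COQ}), S.~Fomin and S.~Neville~\cite{FN} attach a unipotent upper-triangular integer matrix~$U$, the \emph{unipotent companion}. Their main theorem \cite[Theorem~7.1]{FN} says that the integral congruence class of~$U$ is preserved by \emph{proper} mutations. This gives a true mutation invariant for \emph{totally proper} quivers, which include all mutation-acyclic ones~\cite{Neville}. In this paper, we study what happens without properness, and to what extent the theorem has a converse.

We first show that properness can be replaced by a weaker condition on gradings (Theorem~\ref{th:graded}). For an important class of quivers, no condition on the mutations is left. Suppose that two quivers without multiple arrows are related by an \emph{arbitrary} sequence of mutations, and that they admit rigid potentials. Then their unipotent companions, taken with respect to synchronous orderings, are congruent over~$\ZZ$ (Theorem~\ref{th:rigid}). This covers quivers that are not totally proper, such as large square grids. Examples show that neither of the two assumptions on the quivers can be dropped.

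The closest earlier result is due to R.~Casals~\cite{Casals}. He used the graded mutations of C.~Amiot and S.~Oppermann~\cite{AO} to prove that the mutation class of the quiver of a plabic fence determines the torsion part of the Alexander module of its link. In the language of~\cite{FN}, this is the conjugacy class of the \emph{cosquare} $U^{-T}U$. We follow his strategy of transporting a grading, but retain a Hermitian form instead of a cokernel. As a result, we recover the integral Seifert form. This proves the implication from quivers to topology in the conjecture of Fomin, Pylyavskyy, Shustin and Thurston~\cite{FPST} for malleable divides of singularities with smooth branches (Corollary~\ref{cor:singularities}). Casals proved it for malleable divides of irreducible singularities and in some reducible cases. We do not settle it in general.

We then turn to the converse. For two totally proper COQs on $n$ vertices, each of the following conditions implies the next one~\cite{FN}:
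\begin{enumerate}[label=(\Roman*)]
\item the quivers are mutation equivalent;
\item the unipotent companions lie in the same signed braid group orbit;
\item the unipotent companions are congruent over~$\ZZ$;
\item their cosquares are conjugate in $\GL(n,\ZZ)$.
\end{enumerate}
Figure~\ref{fig:converses} shows which of these implications can be reversed. For $n=3$, condition~(IV) implies~(I), apart from exactly four pairs of mutually opposite mutation classes. This proves and sharpens \cite[Conjecture~12.9]{FN}. For every $n\ge4$, all three converses fail. In particular, Problems~4.10, 15.17 and~19.6 of~\cite{FN} are settled: none of (II), (III), (IV) implies the condition preceding it.

\begin{figure}[ht]
\begin{tabular}{c|c|c}
 & $n=3$ & $n\ge4$\\ \hline
(II)$\Rightarrow$(I) & true \cite[Theorem~19.8]{FN} & false (Theorem~\ref{th:braid})\\
(III)$\Rightarrow$(II) & exactly four exceptions (Theorem~\ref{th:three}) & false (Remark~\ref{rem:isolated})\\
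(IV)$\Rightarrow$(III) & true (Theorem~\ref{th:three}) & false (Theorem~\ref{th:stars})
\end{tabular}
\caption{Converse implications for totally proper COQs. For $n\le2$, all of them hold, since the trace of the cosquare determines the quiver.}
\label{fig:converses}
\end{figure}

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes the terminology. In Section~\ref{sec:graded}, we prove invariance under graded mutations. Section~\ref{sec:rigid} treats arbitrary mutations of quivers with rigid potentials, with applications to braids and singularities. Sections~\ref{sec:three} and~\ref{sec:four} do not depend on Sections~\ref{sec:graded}--\ref{sec:rigid}. They deal with the converse for $n=3$ and $n\ge4$, respectively.

\section{Preliminaries on cyclically ordered quivers}
\label{sec:prelim}

Quivers have no loops, oriented 2-cycles, or frozen vertices. Our invariants do not see vertex labels, so mutation equivalence is always understood up to relabeling. We write $B=(b_{ij})$ for the exchange matrix of a quiver~$Q$, and $K_Q$ for its underlying simple graph. The number $|b_{ij}|$ is called a \emph{weight}.

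\begin{definition}
Let $(Q,\sigma)$ be a COQ. Choose a linear ordering compatible with~$\sigma$. The \emph{unipotent companion} is the unipotent upper-triangular matrix $U$ with $U^T-U=B$. Its \emph{cosquare} is $S=U^{-T}U$, and the \emph{Markov invariant} is $M=n-\operatorname{tr}S$.

For an arrow $a\colon i\to j$, set $d_\sigma(a)=0$ if $i<j$, and $d_\sigma(a)=1$ if $i>j$. The \emph{winding number} of a cycle in~$K_Q$ is the sum of $d_\sigma$ along it, with a minus sign for each arrow traversed backwards.
\end{definition}

A vertex $k$ is \emph{proper} if some compatible linear ordering puts the set $\In(k)$ of its in-neighbors before~$k$, and the set $\Out(k)$ of its out-neighbors after~$k$. The \emph{proper mutation} at~$k$ mutates the quiver and moves $k$ to the front of this ordering. A \emph{wiggle} swaps two consecutive non-adjacent vertices. A COQ is \emph{proper} if each vertex can be made proper by wiggles. It is \emph{totally proper} if it remains proper after all sequences of proper mutations.

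\begin{definition}
We call $\sigma$ \emph{weakly synchronous} if $H_1(K_Q,\ZZ)$ is spanned by oriented chordless cycles of winding number~$1$. If moreover every oriented chordless cycle has winding number~$1$, then $\sigma$ is \emph{synchronous}, cf.\ \cite[Definition~14.20]{FN}.
\end{definition}

\begin{definition}
Equip $L=\ZZ^n$ with the form $\pair{w}{w'}=w^TUw'$. The cosquare is an isometry of~$L$, and
\begin{equation}\label{eq:serre}
\pair{w}{w'}=\pair{Sw'}{w}.
\end{equation}
A \emph{unit vector} is a vector $w\in L$ with $\pair ww=1$. A basis $e_1,\dots,e_n$ of unit vectors is \emph{exceptional} if $\pair{e_j}{e_i}=0$ for $j>i$. The \emph{signed braid group} acts on exceptional bases, hence on their Gram matrices, by sign changes and by the moves
\[
(e_i,e_{i+1})\mapsto(e_{i+1}-\pair{e_i}{e_{i+1}}\,e_i,\ e_i).
\]
\end{definition}

\section{Graded mutations}
\label{sec:graded}

A \emph{grading} of a quiver assigns an integer degree $d(a)$ to each arrow~$a$. Parallel arrows may have different degrees. The following operations come from~\cite{AO}; see also \cite[Section~2]{ALP}.

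\begin{definition}\label{def:graded}
A \emph{regrading} by an integer function $\gamma$ on the vertices adds $\gamma(j)-\gamma(i)$ to the degree of each arrow $i\to j$. The \emph{graded mutation} at a vertex~$k$ consists of three steps:
\begin{enumerate}
\item for all arrows $a\colon i\to k$ and $b\colon k\to j$, add an arrow $i\to j$ of degree $d(a)+d(b)$;
\item reverse each arrow $a$ into~$k$, giving it degree $-d(a)$, and each arrow $b$ out of~$k$, giving it degree $1-d(b)$;
\item remove 2-cycles of total degree~$1$, one at a time.
\end{enumerate}
The graded mutation is only defined if no 2-cycles remain.
\end{definition}

A cyclic shift of the linear ordering changes $d_\sigma$ by a regrading, and a wiggle does not change it. A proper mutation is a graded mutation in which all arrows at~$k$ have degree~$0$. So the next theorem contains \cite[Theorem~7.1]{FN}.

\begin{theorem}\label{th:graded}
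Let $(Q,\sigma)$ and $(Q',\sigma')$ be COQs such that $(Q,d_\sigma)$ and $(Q',d_{\sigma'})$ are related by graded mutations and regradings. Then their unipotent companions are congruent over~$\ZZ$.
\end{theorem}

The intermediate gradings need not come from cyclic orderings. For the proof, let $\Lambda=\ZZ[t,t^{-1}]$, let the bar denote the involution $t\mapsto t^{-1}$, and write $G^*=\overline G{}^{\,T}$. To a graded quiver we attach the matrices $N$ and~$P$ given by
\[
N_{ij}=\sum_{a\colon i\to j}t^{-d(a)},\qquad P=(t-1)I-tN+N^*.
\]
Up to sign, $P$ is the equivariant Euler matrix of~\cite{Casals}. It satisfies $P^*=-t^{-1}P$. For $d=d_\sigma$, we have $P=tU-U^T$.

\begin{lemma}\label{lem:hermitian}
A graded mutation or a regrading replaces $P$ by $GPG^*$, where $G\in\GL(n,\Lambda)$.
\end{lemma}

\begin{proof}
For a regrading, take $G=\operatorname{diag}(t^{\gamma(i)})$. For the mutation at~$k$, let $G$ agree with the identity matrix outside column~$k$, and set $G_{kk}=-1$ and $G_{ik}=N_{ik}$ for $i\ne k$. Then $(GPG^*)_{kk}=t-1$, and for $i,j\ne k$ we get
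\begin{align*}
(GPG^*)_{ij}&=P_{ij}+N_{ik}P_{kj}+P_{ik}\overline{N_{jk}}+(t-1)N_{ik}\overline{N_{jk}}
=P_{ij}-tN_{ik}N_{kj}+\overline{N_{jk}N_{ki}},\\
(GPG^*)_{kj}&=-P_{kj}-(t-1)\overline{N_{jk}}=-t\,\overline{N_{jk}}+tN_{kj}.
\end{align*}
These are the entries produced by steps (1) and~(2) of Definition~\ref{def:graded}. Column~$k$ is determined by row~$k$. Step~(3) has no effect, since a 2-cycle of degree~$1$ contributes zero to~$P$.
\end{proof}

The next argument adapts H.~Trotter's method~\cite{Trotter} of extracting a scalar form from the Blanchfield pairing. It needs no assumption on $\det(U-U^T)$.

\begin{lemma}\label{lem:descent}
Let $U,U'\in\GL(n,\ZZ)$, $P=tU-U^T$ and $P'=tU'-U'^T$. If $P'=GPG^*$ for some $G\in\GL(n,\Lambda)$, then $U$ and $U'$ are congruent over~$\ZZ$.
\end{lemma}

\begin{proof}
Let $H=\Lambda^n/P\Lambda^n$. We have $P=(tI-U^TU^{-1})U$ with $U^TU^{-1}\in\GL(n,\ZZ)$, so the natural map $\ZZ^n\to H$ is bijective. For a rational function $f(t)$, let $\chi(f)$ be the sum of its residues at all points of $\CC\setminus\{0\}$. Set
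\[
\beta(x,y)=\chi(x^*P^{-1}y)\qquad(x,y\in\Lambda^n).
\]
As $\chi$ vanishes on~$\Lambda$ and $P^*=-t^{-1}P$, the form $\beta$ descends to~$H$. The matrix $P^{-1}$ is regular at~$0$ and equals $t^{-1}U^{-1}+O(t^{-2})$ at infinity. Hence $\beta(x,y)=x^TU^{-1}y$ for $x,y\in\ZZ^n$.

Define $H'$ and $\beta'$ from~$P'$ in the same way. Multiplication by~$G$ induces an isomorphism $H\to H'$. It carries $\beta$ to~$\beta'$, because $G^*P'^{-1}G=P^{-1}$. Thus $U^{-1}$ and $U'^{-1}$ are congruent over~$\ZZ$, and so are $U$ and~$U'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:graded}]
Combine Lemmas~\ref{lem:hermitian} and~\ref{lem:descent}.
\end{proof}

\section{Arbitrary mutations and rigid potentials}
\label{sec:rigid}

We use quivers with potentials over~$\CC$, as in~\cite{DWZ}, and write $\equiv$ for cyclic equivalence. A potential~$W$ is \emph{rigid} if every potential is cyclically equivalent to an element of the Jacobian ideal of~$W$. We will need two known facts.
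\begin{enumerate}[label=(R\arabic*)]
\item Mutation preserves rigidity, and the quiver of a reduced rigid potential has no 2-cycles \cite[Corollary~6.11, Proposition~8.1]{DWZ}.
\item A potential that is homogeneous of degree~$1$ remains so under mutation. The new grading is given by steps (1)--(2) of Definition~\ref{def:graded}, and the reduction removes 2-cycles of degree~$1$ \cite[Theorem~6.6, Proposition~6.7]{AO}.
\end{enumerate}

\begin{theorem}\label{th:rigid}
Let $Q$ and $Q'$ be mutation equivalent quivers without multiple arrows, with weakly synchronous cyclic orderings $\sigma$ and~$\sigma'$. If $Q$ admits a rigid potential, then the unipotent companions of $(Q,\sigma)$ and $(Q',\sigma')$ are congruent over~$\ZZ$.
\end{theorem}

\begin{remark}
The quivers along the mutation sequence may have multiple arrows and vortices. Rigid potentials exist on all quivers built from single vertices by mutations and triangular extensions. They also exist on the quivers of plabic fences~\cite{CG}, of Grassmannians~\cite{CZ}, and of surfaces with boundary~\cite{LF}. For example, the $4\times4$ grid quiver is a Grassmannian quiver with a synchronous ordering, although it is not totally proper \cite[Example~14.24]{FN}.
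\end{remark}

By a \emph{derivation} we mean a continuous derivation $\xi$ of the completed path algebra that kills the vertex idempotents. Then $\xi(W)\equiv\sum_a\xi(a)\,\partial_aW$. The map $\xi\mapsto\xi(W)$ has closed image modulo~$\equiv$, being a continuous linear map of linearly compact spaces. So $W$ is rigid if and only if every potential is cyclically equivalent to some $\xi(W)$.

In the next two lemmas, $Q$ has no multiple arrows. Thus $\xi(a)=\omega_\xi(a)\,a+(\text{longer paths})$ for some scalar $\omega_\xi(a)$. We extend $\omega_\xi$ additively to paths.

\begin{lemma}\label{lem:chordless}
Let $W$ be a rigid potential on~$Q$, and let $C$ be an oriented chordless cycle. Then the coefficient $\kappa$ of $C$ in~$W$ is nonzero, and the coefficient of $C$ in $\xi(W)$ is $\omega_\xi(C)\kappa$.
\end{lemma}

\begin{proof}
Applying $\xi$ to a cycle neither shortens it nor removes any of its vertices. The only cycles supported on the vertices of~$C$ are the powers of~$C$. This gives the second claim. For the first one, choose $\xi$ with $\xi(W)\equiv C$.
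\end{proof}

The proof of the next lemma is a Poincar\'e--Dulac normalization; compare the noncommutative version of K.~Saito's theorem in~\cite{HZ}.

\begin{lemma}\label{lem:homogeneous}
Suppose that $Q$ admits a rigid potential and that $\sigma$ is weakly synchronous. Then $Q$ admits a rigid potential that is homogeneous of degree~$1$ for $d=d_\sigma$.
\end{lemma}

\begin{proof}
Let $W$ be rigid. Choose $\xi$ with $\xi(W)\equiv W$. By Lemma~\ref{lem:chordless}, $\omega_\xi(C)=1$ for each oriented chordless cycle~$C$. Hence $\omega_\xi-d$ vanishes on $H_1(K_Q,\ZZ)$, so it has the form $(i\to j)\mapsto\gamma(j)-\gamma(i)$ with $\gamma$ complex-valued. The derivation that multiplies each arrow $i\to j$ by $\gamma(j)-\gamma(i)$ kills all cycles. Subtracting it from~$\xi$, we may assume that $\omega_\xi=d$.

Let $r\ge2$. Suppose that for each arrow~$a$, all terms of $\xi(a)$ of length less than~$r$ have degree~$d(a)$. Let $c_\pi\pi$ run over the terms of $\xi(a)$ of length~$r$ with $d(\pi)\ne d(a)$. Pass to the new generators
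\[
a+\sum_\pi\frac{c_\pi}{d(a)-d(\pi)}\,\pi .
\]
This cancels the terms $c_\pi\pi$ and leaves the other terms of length at most~$r$ unchanged. These changes of generators converge as $r\to\infty$, and they preserve rigidity. In the limit, $\xi(a)=d(a)a+\eta(a)$, where the derivation $\eta$ preserves degree and increases length.

The degree~$j$ component of~$W$ now satisfies $(j-1)W_j+\eta(W_j)\equiv0$. Looking at the shortest cycles in~$W_j$, we see that $W_j\equiv0$ for $j\ne1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
Mutate the potential from Lemma~\ref{lem:homogeneous} along a sequence leading from $Q$ to~$Q'$. By (R1) and~(R2), every step is a graded mutation. We arrive at a grading $d'$ of~$Q'$ and a rigid potential that is homogeneous of degree~$1$ for~$d'$. By Lemma~\ref{lem:chordless}, each oriented chordless cycle of~$Q'$ occurs in this potential, so it has $d'$-degree~$1$. Therefore $d'-d_{\sigma'}$ vanishes on $H_1(K_{Q'},\ZZ)$, and $d_{\sigma'}$ is a regrading of~$d'$. Now apply Theorem~\ref{th:graded}.
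\end{proof}

Both assumptions on the quivers are needed, even for synchronous orderings.

\begin{example}[Multiple arrows]
Let $Q$ consist of the triangles $a\to c\to b\rightrightarrows a$ and $e\to c\to d\rightrightarrows e$. This quiver comes from a once-punctured annulus, cf.\ \cite[Section~16]{FN}, so it has a rigid potential. Mutating at $c$, $a$, $b$, in this order, gives the quiver $Q'$ with arrows $c\to b\to a\rightrightarrows c$ and $d\to b\to e$. The orderings $(a,e,c,b,d)$ of~$Q$ and $(a,c,b,d,e)$ of~$Q'$ are synchronous. The Markov invariants are $8$ and~$6$.
\end{example}

\begin{example}[No rigid potential]
Let $R$ be the 11-vertex quiver with arrows
\begin{gather*}
x\to a\to y\to b\to z\to c\to x,\qquad x\to c'\to z\to b'\to y\to a'\to x,\\
c\to k\to a,\qquad a'\to k'\to z .
\end{gather*}
The quivers $Q=\mu_k(R)$ and $Q'=\mu_{k'}(R)$ have no multiple arrows. Each has eight oriented chordless cycles: the new triangle, the squares $xaya'$ and $xc'zc$, one of the two hexagons displayed above, and four cycles that pass through $y$ and~$z$ but avoid~$x$. They span the homology, which has rank~$7$. All of them have winding number~$1$ for the respective orderings
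\[
(x,c',k',z,b',c,a,k,y,b,a')\qquad\text{and}\qquad(x,c',a,y,b,a',z,k',b',c,k).
\]
Gaussian elimination shows that the kernel of $U+U^T$ modulo~$3$ has dimension~$1$ for~$Q$ and dimension~$2$ for~$Q'$. So the unipotent companions are not congruent.
\end{example}

We next apply Theorem~\ref{th:rigid} to links. Let $\beta$ be a positive braid word containing every Artin generator. A \emph{brick} in row~$i$ is a pair of successive occurrences of the $i$th generator. The quiver $Q_\beta$ of the corresponding plabic fence has the bricks as its vertices. There is an arrow from each brick to the next one in its row. If two bricks in adjacent rows interlace, there is an arrow from the one that starts later to the other one.

\begin{corollary}\label{cor:braids}
If $Q_\beta$ and $Q_{\beta'}$ are mutation equivalent, then the fiber surfaces of the closures of $\beta$ and~$\beta'$ have isomorphic integral Seifert forms.
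\end{corollary}

\begin{proof}
List the bricks row by row, from left to right within each row. The bricks give a basis of the first homology of the fiber surface. With suitable orientation conventions, which do not depend on~$\beta$, the standard computation of linking numbers shows that the Seifert matrix in this basis is~$-U$; see, e.g., \cite{BLL,Casals}.

The quiver $Q_\beta$ is planar and has no multiple arrows. Each bounded face is an oriented chordless cycle that runs along one row, passes to a single brick in an adjacent row, and returns. Exactly one of its arrows goes against our ordering. So the ordering is weakly synchronous. A rigid potential exists by~\cite{CG}, and Theorem~\ref{th:rigid} applies.
\end{proof}

\begin{corollary}\label{cor:singularities}
Suppose that two isolated plane curve singularities have real morsifications whose divides are malleable, in the sense of~\cite{FPST}, and whose quivers are mutation equivalent. Then the singularities have isomorphic integral Seifert forms. They have the same number of branches and the same pairwise intersection multiplicities of branches. If one of them has only smooth branches, then they have the same topological type.
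\end{corollary}

\begin{proof}
The quiver of a malleable divide is mutation equivalent to $Q_\beta$ for a positive braid word $\beta$ whose closure is the link of the singularity; see \cite{FPST,Casals}. So Corollary~\ref{cor:braids} applies. By a theorem of R.~Kaenders~\cite{Kaenders}, the Seifert form determines the number~$r$ of branches~$C_i$ and, up to renumbering, the multiplicities $C_i\cdot C_j$. It also determines the Milnor number $\mu=\sum_i\mu(C_i)+2\sum_{i<j}C_i\cdot C_j-r+1$. Hence it detects whether all branches are smooth. In that case, the numbers $C_i\cdot C_j$ determine the topological type.
\end{proof}

\section{Quivers with three vertices}
\label{sec:three}

Every proper 3-vertex COQ is totally proper \cite[Proposition~15.1]{FN}. We denote by $T(a,b,c)$ the oriented triangle whose weights, read along the arrows, are $a,b,c$. Its opposite is $T(c,b,a)$.

\begin{theorem}\label{th:three}
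For proper $3$-vertex COQs $Q$ and~$Q'$, the following are equivalent:
\begin{enumerate}[label={\rm(\alph*)}]
\item the cosquares of their unipotent companions are conjugate in $\GL(3,\ZZ)$;
\item their unipotent companions are congruent over~$\ZZ$;
\item either $Q$ and $Q'$ are mutation equivalent, or their mutation classes are those of $T(a,b,c)$ and $T(c,b,a)$, where
\begin{equation}\label{eq:exceptions}
(a,b,c)\in\{(3,4,5),\ (3,5,7),\ (3,7,8),\ (4,5,7)\}.
\end{equation}
\end{enumerate}
For each triple in~\eqref{eq:exceptions}, the two mutation classes are distinct.
\end{theorem}

The conjugacy of cosquares for $(4,5,7)$ was observed in \cite[Example~12.10]{FN}. The cosquare of the opposite COQ is conjugate to~$S^T$ \cite[Lemma~12.5]{FN}, so we obtain \cite[Conjecture~12.9]{FN}:

\begin{corollary}
If the cosquares of two proper $3$-vertex COQs are conjugate over~$\ZZ$ up to transpose, then the quivers are mutation equivalent up to taking opposites.
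\end{corollary}

The proof of Theorem~\ref{th:three} uses helices~\cite{BP} and a geometric picture of rank~3 mutations similar to the one in~\cite{FT}. The lattices involved were studied in detail by C.~Hertling and K.~Larabi~\cite{HL}, and we claim no novelty for the preparatory facts about them.

\subsection*{Minimal quivers}
Call a triple $(a,b,c)$ \emph{reduced} if $3\le a\le b\le c\le ab/2$. Minimizing the sum of the weights shows, as in \cite{ABBS,BBH}, that every mutation class contains one of the following \emph{minimal} quivers:
\begin{itemize}
\item an acyclic quiver with weights $a,b,c\ge0$, for which $M=a^2+b^2+c^2+abc$;
\item a triangle $T(b,b,2)$ with $b\ge2$, for which $M=4$;
\item a triangle $T(a,b,c)$ or $T(c,b,a)$ with $(a,b,c)$ reduced, for which $M=-m$, where $m=abc-a^2-b^2-c^2$.
\end{itemize}
In the last case, $m$ increases with~$c$, so
\begin{equation}\label{eq:m-bound}
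m\ge(a-2)b^2-a^2\ge(a-3)a^2 .
\end{equation}
This bound shows that Figure~\ref{fig:table} contains all reduced triples with $m\le56$.

\begin{figure}[ht]
\[
\begin{array}{c|l||c|l}
(a,b)&m\text{ for }c=b,b+1,\dots&(a,b)&m\text{ for }c=b,b+1,\dots\\ \hline
(3,3)&0,\ 2&(3,8)&55\\
(3,4)&7,\ 10,\ 11&(4,4)&16,\ 23,\ 28,\ 31,\ 32\\
(3,5)&16,\ 20,\ 22&(4,5)&34,\ 43,\ 50,\ 55\\
(3,6)&27,\ 32,\ 35,\ 36&(4,6)&56\\
(3,7)&40,\ 46,\ 50,\ 52&(5,5)&50
\end{array}
\]
\caption{Reduced triples with $m\le56$.}
\label{fig:table}
\end{figure}

\begin{lemma}\label{lem:opposite}
For a reduced triple, $T(a,b,c)$ and $T(c,b,a)$ are mutation inequivalent if and only if $a<b<c<ab/2$.
\end{lemma}

\begin{proof}
If two weights are equal, the triangles are isomorphic. If $c=ab/2$, they are related by one mutation. Otherwise they are not isomorphic, and along any mutation sequence without immediate repetitions, each step replaces a weight by a new, strictly largest one.
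\end{proof}

\subsection*{Heights and helices}
An exceptional basis $e_1,e_2,e_3$ has the \emph{Gram triple}
\[
(x,y,z)=(\pair{e_1}{e_2},\pair{e_2}{e_3},\pair{e_1}{e_3}),
\]
and $M=x^2+y^2+z^2-xyz$. After a sign change, the Gram triple of $T(a,b,c)$ is $(a,b,c)$. Let $g=\gcd(x,y,z)$. This is also the gcd of the entries of $S-I=-U^{-T}B$. Hence both $M$ and $g$ depend only on the conjugacy class of~$S$.

Assume that $g\ne0$. The vector $v=ye_1-ze_2+xe_3$ is $g$ times a generator $v_0$ of the radical of the skew form $\pair w{w'}-\pair{w'}w$. So up to sign, it does not depend on the basis. We have $Sv=v$ and $\pair vv=M$. The \emph{height} of $w\in L$ is $h(w)=\pair vw=\pair wv$. The heights of the basis vectors are
\begin{equation}\label{eq:heights}
(h_1,h_2,h_3)=(y,\ xy-z,\ x).
\end{equation}
Put $p_i=\pair{e_i}w$. The entries of $U^{-1}$ in positions $12$, $23$, $13$ are $-x$, $-y$, $xy-z$. Therefore
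\begin{align}
h(w)&=h_1p_1-(h_1h_3-h_2)p_2+h_3p_3,\label{eq:linear}\\
\pair ww&=p_1^2+p_2^2+p_3^2-h_3p_1p_2-h_1p_2p_3+h_2p_1p_3.\label{eq:quadratic}
\end{align}
Both formulas are symmetric in the indices $1$ and~$3$.

The \emph{helix} of the basis is the sequence $(e_i)_{i\in\ZZ}$ with $e_{i+3}=Se_i$. By~\eqref{eq:serre}, any three consecutive members form an exceptional basis. All these bases lie in one signed braid group orbit. Indeed, braid moves turn $(e_1,e_2,e_3)$ into a basis starting with $e_2,e_3$, and the last vector of an exceptional basis is determined up to sign by the others.

\begin{lemma}\label{lem:common}
Suppose that $e$ and $w$ belong to the helices of two exceptional bases of~$L$. If $w=\pm e$ or $\pair ew=0$, then the two bases lie in the same signed braid group orbit.
\end{lemma}

\begin{proof}
Let $(f,f')$ be an exceptional pair with $\pair f{f'}=x$, and let $\alpha f+\beta f'$ be a unit vector. If $|\alpha|\ge|\beta|>0$, then $\alpha(\alpha+x\beta)=1-\beta^2$ gives $|\alpha+x\beta|<|\alpha|$. So the move to $(f'-xf,f)$ lowers $|\alpha|+|\beta|$. If $|\beta|>|\alpha|>0$, the inverse move does. Thus any unit vector in the span becomes a basis vector after some moves and sign changes. It follows that all exceptional bases of this rank~2 lattice lie in one orbit.

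If $e=e_i$ and $\pair ew=0$, then $w$ lies in the span of $e_{i-2}$ and $e_{i-1}$. So in either case, we may assume that both bases contain~$w$. Shifting along the helices, we may assume that both end with~$w$. Their first two vectors then span the same lattice, and the rank~2 statement applies.
\end{proof}

Now let $M<0$ or $M>4$. The eigenvalues of $S$ are $1,\lambda,\lambda^{-1}$, where $\lambda+\lambda^{-1}=2-M$. We take $\lambda>1$ if $M<0$, and $\lambda<-1$ if $M>4$. Real eigenvectors $u_\pm$ for $\lambda^{\pm1}$ are isotropic and orthogonal to~$v$. By~\eqref{eq:serre}, we can scale them so that $\pair{u_+}{u_-}=1/(1+\lambda)$ and $\pair{u_-}{u_+}=\lambda/(1+\lambda)$.

Consider unit vectors whose height $h$ satisfies $h^2/M<1$. Up to sign, each has the form
\begin{equation}\label{eq:position}
w=\frac hM\,v+R\,(\tau u_++\tau^{-1}u_-),\qquad R=\sqrt{1-h^2/M},\quad\tau>0 .
\end{equation}
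We call such a vector \emph{positive}, with \emph{position}~$\tau$. One of the maps $\pm S$ preserves positivity and multiplies positions by~$|\lambda|$. For two positive vectors, we have
\begin{equation}\label{eq:pairing}
\pair w{w'}=\frac{hh'}M+RR'\,\varphi(\tau/\tau'),\qquad\text{where}\quad\varphi(r)=\frac{r+\lambda/r}{1+\lambda}.
\end{equation}
Note that $\varphi(1)=1$, and that $|\varphi(r)|<1$ for $1<r<|\lambda|$. If $M<0$, then $\varphi(r)>0$ for all $r>0$.

\begin{lemma}\label{lem:same-form}
Let $Q$ and $Q'$ be mutation inequivalent proper $3$-vertex COQs with conjugate cosquares. Then $M<0$ or $M>4$, and the unipotent companions are congruent.
\end{lemma}

\begin{proof}
Suppose that $0\le M\le4$. For $M=0$, the minimal quivers are the arrowless quiver and $T(3,3,3)$; they have different~$g$. There is one class for each of $M=1,2$, and none for $M=3$. The classes with $M=4$ have Gram triples $(b,b,2)$ with $b\ge0$. The gcd of the entries of $S^2-I$ is then $|b^2-4|$, cf.\ \cite[Example~7.10]{FN}, and this number determines~$b$. So $M<0$ or $M>4$.

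We may regard the two companions as forms $\pair{\cdot}{\cdot}$ and $\pair{\cdot}{\cdot}'$ on one lattice~$L$, with the same cosquare~$S$. By~\eqref{eq:serre},
\begin{equation}\label{eq:skew}
\pair w{w'}-\pair{w'}w=\pair{(I-S)w}{w'},
\end{equation}
and likewise for the second form. So both skew forms have radical $\ZZ v_0=\ker(I-S)$. Both are $\pm g$ times the determinant form on $L/\ZZ v_0$, so they agree up to a sign~$\varepsilon$.

Over the rationals, $L$ is the direct sum of the line through~$v$ and the image of $I-S$. This sum is orthogonal for both forms. On the line, the forms agree, since both take the value $M$ at~$v$. On the image of $I-S$, they differ by the factor~$\varepsilon$, by~\eqref{eq:skew}. If $\varepsilon=1$, we are done.

If $\varepsilon=-1$, then the sum of the forms is $2\pair{v_0}w\pair{v_0}{w'}/\pair{v_0}{v_0}$. This is always an integer, and $\pair{v_0}{\cdot}$ takes the value~$1$ by unimodularity. Hence $|M|\in\{g^2,2g^2\}$. For $M>4$, the minimal quiver has weights $(g,0,0)$ or $(g,g,0)$. For $M<0$, we get $a\le5$ and $m\le50$ from~\eqref{eq:m-bound}. Figure~\ref{fig:table} then leaves the triples $(3,3,4)$, $(4,4,4)$, $(4,4,8)$, $(5,5,5)$. In each of these cases, $M$ and $g$ determine the mutation class. This is a contradiction.
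\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:three}]
The last assertion follows from Lemma~\ref{lem:opposite}. The implication (b)$\Rightarrow$(a) is \cite[Lemma~4.8]{FN}.

\textbf{(c)$\Rightarrow$(b).} By \cite[Theorem~7.1]{FN}, we only need to treat the triples~\eqref{eq:exceptions}. Let $U$ have Gram triple $(a,b,c)$, and choose $r\in L$ as follows:
\[
\begin{array}{c|cccc}
(a,b,c)&(3,4,5)&(3,5,7)&(3,7,8)&(4,5,7)\\ \hline
r&(1,-1,1)&(1,-1,1)&(1,-1,2)&(1,-1,2)\\
\pair rr&1&2&5&6\\
(U+U^T)r&(4,5,3)&(6,6,4)&(15,15,5)&(12,12,6)
\end{array}
\]
In each case, $h(r)=0$ and $\pair rr$ divides $(U+U^T)r$. So the reflection in~$r$ with respect to $U+U^T$ is integral and fixes~$v$. It acts on $L/\ZZ v_0$ with determinant~$-1$, so it negates the skew form. Thus it carries $U$ to~$U^T$. In the reversed basis, $U^T$ has Gram triple $(b,a,c)$, which is that of the opposite triangle.

\textbf{(a)$\Rightarrow$(c).} Assume that $Q$ and $Q'$ are minimal and mutation inequivalent. By Lemma~\ref{lem:same-form}, their companions are Gram matrices of two exceptional bases of the same lattice~$L$. These bases lie in different signed braid group orbits, since (II) implies~(I) for $n=3$ \cite[Theorem~19.8]{FN}.

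Replacing a basis with Gram triple $(x,y,z)$ by $(xe_1-e_2,e_1,e_3)$ keeps it in its orbit. By~\eqref{eq:heights}, the new heights are $(z,y,x)$, up to a common sign. We apply this to both bases. The heights in each helix are now, up to sign, the weights of the corresponding quiver. By Lemma~\ref{lem:common},
\begin{equation}\label{eq:nonzero}
\pair{e_i}w\ne0\quad\text{and}\quad w\ne\pm e_i
\end{equation}
for every $e_i$ in the first helix and every $w$ in the second one.

\emph{Suppose that $M>4$.} In each helix, take a vector whose height corresponds to the smallest weight; it satisfies $h^2<M$. Applying signs and powers of~$S$, we obtain positive vectors $e$ and~$w$ whose positions have ratio $r\in[1,|\lambda|)$. Let $h,R$ and $h',R'$ be their parameters in~\eqref{eq:position}. Then $(h/\sqrt M,R)$ and $(h'/\sqrt M,R')$ are Euclidean unit vectors in the upper half-plane. By~\eqref{eq:pairing} and the Cauchy--Schwarz inequality, $|\pair ew|<1$ unless $e=w$. Since $\pair ew$ is an integer, this contradicts~\eqref{eq:nonzero}.

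\emph{Suppose that $M=-m<0$.} Let $(a,b,c)$ and $(a',b',c')$ be the reduced triples of $Q$ and~$Q'$. By symmetry, we may assume that $a'\le a$. We choose signs so that the heights $h_i=h(e_i)$ are $a,b,c$ in some order, repeated with period~$3$.

The vector $v'=\pm v$ attached to $(e_2,e_3,e_4)$ satisfies $\pair{v'}{e_4}=\pair{e_2}{e_3}=h_1=h_4$. So $v'=v$. Consequently, \eqref{eq:heights}--\eqref{eq:quadratic} hold for any three consecutive members of the helix. In particular, $\pair{e_i}{e_{i+1}}>0=\pair{e_{i+1}}{e_i}$. For positive vectors $w,w'$, formula~\eqref{eq:pairing} shows that $\pair w{w'}+\pair{w'}w>0$, and that $\pair w{w'}>\pair{w'}w$ if and only if $\tau<\tau'$. Hence, after negating both $u_+$ and $u_-$ if needed, all $e_i$ are positive and their positions $\tau_i$ increase.

Take a positive vector $w$ that lies, up to sign, in the second helix and has height $k=\pm a'$. Thus $3\le|k|\le a$. Let $\tau$ be its position. Then $p_i=\pair{e_i}w\ne0$ satisfies
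\begin{equation}\label{eq:p}
m\,p_i=\sqrt{(m+h_i^2)(m+k^2)}\ \varphi(\tau_i/\tau)-h_ik .
\end{equation}
Exactly three consecutive $e_i$ have positions in $[\tau,\lambda\tau)$. We renumber them as $e_1,e_2,e_3$, so that $0<\varphi(\tau_i/\tau)\le1$ for $i=1,2,3$.

\textbf{Case 1:} $3m>a^2+4ab+b^2$. This gives $m>ab$ and $\sqrt{(m+a^2)(m+b^2)}+ab<2m$. By~\eqref{eq:p}, we have $-1<p_i<2$, hence $p_i=1$, at the two indices with heights $a$ and~$b$.

\textbf{Case 1A:} the height $c$ occurs at index $1$ or~$3$. By symmetry, let $h_3=c$. Put $j=h_1-p_3$. Then \eqref{eq:linear} and~\eqref{eq:quadratic} become
\[
k=a+b-jc,\qquad c=(a-j)(b-j)+1 .
\]
Since $|k|\le a$, we have $b\le jc\le2a+b$, so $j\in\{1,2,3\}$.
\begin{itemize}
\item If $j=1$, then $2c-ab=(a-2)(b-2)>0$, so the triple is not reduced.
\item If $j=2$, then $c\ge b$ forces $a\ge4$. For $b=4$, we get $k=-2$. For $b\ge5$, we get $-k-a=(2a-5)(b-3)-5>0$. Both contradict $3\le|k|\le a$.
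\item If $j=3$, then $a=b=c$ and $(a-3)^2=a-1$, so $a=5$. But $(5,5,5)$ does not fall under Case~1.
\end{itemize}

\textbf{Case 1B:} $h_2=c$. Now \eqref{eq:linear} gives $k=a+b-(ab-c)p_2$, so $b\le(ab-c)p_2\le2a+b$. If $p_2\ge2$, then $ab\le2a+b$. This forces $a=b=3$, which is not in Case~1. Hence $p_2=1$. Then \eqref{eq:quadratic} gives $c=a+b-2$, and so $k=2-(a-2)(b-2)$. The condition $3\le|k|\le a$ leaves the triples $(3,7,8)$, which is not in Case~1, and $(4,5,7)$, with $k=-4$. So $a'=4$ and $m=50$. By Figure~\ref{fig:table}, both triples equal $(4,5,7)$, and (c) holds.

\textbf{Case 2:} $3m\le a^2+4ab+b^2$. By~\eqref{eq:m-bound}, $(3a-7)b^2\le4a^2+4ab$. So $a=3$ and $b\le8$, or $a=4$ and $b\le5$, or $a=b=5$. In particular, $m\le56$.

In Figure~\ref{fig:table}, the only distinct triples with equal $m$ and equal~$g$ are $(3,7,9)$, $(4,5,7)$ and $(3,8,8)$, $(4,5,8)$. In each pair, the triple with the larger first entry falls under Case~1. Since $a'\le a$, we conclude that $(a',b',c')=(a,b,c)$. Thus $Q'$ is the opposite of~$Q$, and $a<b<c<ab/2$ by Lemma~\ref{lem:opposite}. The triples of this kind in Case~2 are
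\[
(3,4,5),\quad(3,5,7),\quad(3,7,8),\qquad(3,5,6),\quad(3,6,7),\quad(3,6,8).
\]
It remains to rule out the last three. For them, $m\ge20$ and $k=\pm3$. Let $i\in\{1,2,3\}$ be the index with $h_i=3$, so that $mp_i=(m+9)\varphi(\tau_i/\tau)-3k$.

If $k=3$, then $p_i\ne0$ forces $\tau_i=\tau$. So $w=e_i$, contrary to~\eqref{eq:nonzero}.

If $k=-3$, then $p_j>0$ for all $j\in\ZZ$ by~\eqref{eq:p}, and $p_i=1$. Let $p$ and $q$ be the values $p_{i\pm1}$ at the neighbors of heights $b$ and~$c$, respectively. Applying \eqref{eq:linear} and~\eqref{eq:quadratic} to $(e_{i-1},e_i,e_{i+1})$, we get
\[
bp+cq=bc-6,\qquad p^2+3pq+q^2=cp+bq .
\]
For $(b,c)=(5,6)$ and $(6,7)$, the first equation has no solution in positive integers. For $(6,8)$, its only such solution is $p=q=3$, which violates the second equation.
\end{proof}

\section{Quivers with four or more vertices}
\label{sec:four}

A \emph{fork} with \emph{point of return}~$k$ is a quiver with all weights at least~$2$, which becomes acyclic when $k$ is removed, and in which $b_{ji}>\max(b_{ik},b_{kj})$ for every path $i\to k\to j$. Mutating a fork at any $j\ne k$ gives a fork with point of return~$j$ \cite[Lemma~2.5]{Warkentin}.

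Suppose that a complete quiver $Q$ has the property that each $\mu_k(Q)$ is a fork with point of return~$k$. Then all other quivers in its mutation class are forks. Moreover, $Q$ has a unique proper cyclic ordering, and this ordering is totally proper \cite[Proposition~13.5, Corollary~15.12]{FN}.

\begin{definition}
For $n\ge4$, let $Q_n(p,q,r)$ be the quiver on the vertices $1<\dots<n$ with
\[
b_{12}=b_{23}=b_{31}=3,\qquad b_{j1}=p,\quad b_{2j}=q,\quad b_{3j}=r\quad(j\ge4),\qquad b_{ij}=3\quad(4\le i<j).
\]
\end{definition}

\begin{theorem}\label{th:braid}
For each $n\ge4$, the COQs $Q=Q_n(3,3,5)$ and $Q'=Q_n(3,-6,4)$ are totally proper, and their unipotent companions lie in the same signed braid group orbit. However, $Q$ is not mutation equivalent to $Q'$ or to its opposite.
\end{theorem}

\begin{proof}
Change the sign of~$e_2$ in the standard basis for $Q_n(p,q,r)$. Then $(e_1,e_2,e_3)$ has Gram triple $(3,3,3)$. For every $j\ge4$, the numbers $f_i=\pair{e_i}{e_j}$ are $(f_1,f_2,f_3)=(p,q,-r)$. Two braid moves and two sign changes replace $(e_1,e_2,e_3)$ by $(3e_1-e_2,\,3e_1-e_3,\,e_1)$. The Gram triple is again $(3,3,3)$, while $(f_1,f_2,f_3)$ becomes $(3f_1-f_2,\,3f_1-f_3,\,f_1)$. Starting with~$Q$ and repeating this three times, we get
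\[
(3,3,-5)\mapsto(6,14,3)\mapsto(4,15,6)\mapsto(-3,6,4).
\]
Negating $e_4,\dots,e_n$ yields $(3,-6,-4)$, which corresponds to~$Q'$. So the two companions lie in the same orbit.

In both COQs, the out-neighbors of each vertex form an interval immediately following it in the cyclic ordering. So both are proper. The oriented triangles of~$Q$ are supported on $\{1,2,3\}$ and $\{1,2,j\}$, and have weights $3,3,3$. Those of~$Q'$ are supported on $\{1,2,3\}$, with weights $3,3,3$, and on $\{2,3,j\}$, with weights $3,4,6$. None of them lies inside a set $\In(k)$ or $\Out(k)$, so these sets support acyclic subquivers.

We claim that $b_{ik}b_{kj}+b_{ij}>\max(b_{ik},b_{kj})$ for every path $i\to k\to j$. This is clear if $b_{ij}>0$. For oriented triangles, it amounts to
\[
9-3>3,\qquad12-6>4,\qquad18-4>6,\qquad24-3>6 .
\]
Hence every mutation of $Q$ or~$Q'$ is a fork whose point of return is the mutated vertex. So both COQs are totally proper, and every quiver other than~$Q$ in the class of~$Q$ is a fork.

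In a fork, each oriented triangle has a strictly largest weight. Since $Q'$ and its opposite contain $T(3,3,3)$, they are not forks. They are not isomorphic to~$Q$ either, as $Q$ has no weight equal to~$6$.
\end{proof}

\begin{remark}\label{rem:isolated}
Add $n-3$ isolated vertices to $T(3,4,5)$ and to $T(5,4,3)$. The resulting COQs are totally proper, and their companions are congruent by Theorem~\ref{th:three}. A braid move involving an isolated vertex only permutes the basis. So if the companions were in one signed braid group orbit, the same would hold for the two triangles. This is impossible by \cite[Theorem~19.8]{FN}. Thus (III) does not imply~(II) for any $n\ge3$.
\end{remark}

\begin{theorem}\label{th:stars}
Conjugacy of cosquares in $\GL(n,\ZZ)$ implies integral congruence for all unipotent upper-triangular $n\times n$ integer matrices if and only if $n\le3$. For each $n\ge4$, the implication already fails for companions of connected acyclic, hence totally proper, COQs.
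\end{theorem}

\begin{proof}
The case $n\le2$ is clear. For $n=3$, sign changes turn any such matrix into the companion of a proper COQ \cite[Lemma~19.11]{FN}, so Theorem~\ref{th:three} applies.

Let $n\ge4$. For a column vector $k$ of $n-1$ positive integers, consider the star with $k_j$ arrows from its center to its $j$th leaf. With the center listed first, it is totally proper by~\cite{Neville}, and
\[
U=\begin{bmatrix}1&-k^T\\0&I\end{bmatrix},\qquad
S=\begin{bmatrix}1&-k^T\\k&I-kk^T\end{bmatrix}.
\]
Take $k=(1,1,6,\,7,8,\dots,n+2)^T$ and $k'=(2,3,5,\,7,8,\dots,n+2)^T$; for $n=4$, only the first three entries are present. The matrix
\[
H=\begin{bmatrix}-5&13&-1\\2&-5&1\\1&-2&1\end{bmatrix}\oplus I_{n-4}
\]
has determinant~$1$ and satisfies $Hk=k'$ and $H^Tk'=k$. So $1\oplus H$ conjugates one cosquare into the other.

The radical of $U-U^T$ consists of the vectors $(0,y)$ with $k^Ty=0$. The restriction of $U$ to it is the standard dot product. For~$k$, this lattice contains a vector with $y^Ty=2$, namely $(1,-1,0,\dots,0)$. For~$k'$, it does not, because the entries of $k'$ are positive and distinct. Hence the two companions are not congruent.
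\end{proof}

\end{document}
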